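\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A direct sum theorem for query games,\\ and the limits of deterministic play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{yes/no game}, Codebreaker identifies a hidden element of a set $\F$ by asking questions with answers $0$ or $1$. In the \emph{sum} of $n$ games, a query consists of one question for each game, and only the total of the answers is revealed. Coin-weighing and black-peg Mastermind are both sums of this kind.

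We determine the query complexity of the $n$-fold sum of every yes/no game up to an absolute constant factor. If one copy needs $D$ queries, then $n$ copies need $\Theta(D+n\log|\F|/\log n)$. For sums of different games, the corresponding formula is correct up to a factor $\OO(\log\log n)$, and this factor can occur.

We also show where deterministic play breaks down. With three possible answers, the formula can be off by a factor $\log n$. For a hidden weighted graph, beating the ratio $1/2$ for Max-Cut, or estimating all cuts within a constant factor, takes $\Omega(n^2/\log^2 n)$ deterministic cut queries. The previous lower bound for Max-Cut was $\Omega(n)$, and $\tilde\OO(n)$ randomized queries suffice.
\end{abstract}

\section{Introduction}

In 1963, Erd\H{o}s and R\'enyi \cite{ER} showed that the counterfeits among $n$ coins can be found with $\Theta(n/\log n)$ weighings on a spring scale. Explicit schemes were given by Lindstr\"om \cite{Li} and by Cantor and Mills \cite{CM}. Each coin is a very small puzzle, settled by one yes/no question. The result says that hearing only the \emph{number} of positive answers is enough to solve $n$ such puzzles at the rate of $\Theta(\log n)$ bits per query.

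Black-peg Mastermind with $n$ positions and $k$ colors is the same problem for a harder puzzle: find one of $k$ colors by guessing. This puzzle holds only $\log k$ bits, but takes $k-1$ questions. Chv\'atal \cite{Ch} showed that the rate $\Theta(\log n)$ is still attainable when $k\le n^{1-\varepsilon}$. The case $k=n$ took almost forty more years. Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST} improved the bound from $\OO(n\log n)$ to $\OO(n\log\log n)$, and Martinsson and Su \cite{MS} found a randomized solution of length $\OO(n)$. Finally, Martinsson \cite{Ma} proved that the deterministic complexity is $\Theta(k+n\log k/\log n)$ for all $k$.

Martinsson phrased this in a general language of \emph{query games} and their \emph{sums}, and expressed the belief that the method applies much more widely. This raises a basic question. Given an arbitrary yes/no game $A$ with codeword set $\F$, how many queries does the $n$-fold sum $n\cdot A$ require?

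Write $D(A)$ for the length of an optimal solution of $A$. Two lower bounds for $D(n\cdot A)$ are immediate: $D(A)$ itself, and the counting bound $n\log|\F|/\log(n+1)$. The general upper bound in \cite[Proposition 3.2]{Ma} is $\OO(nD(A)/\log n)$. It is tight when $D(A)=\OO(\log|\F|)$, but $D(A)$ can be exponentially larger than that. The better bound for Mastermind uses two special features of that game. The useful questions are known in advance, and exactly one of them has a positive answer in each position. Our main result is that no special feature is needed.

\begin{theorem}\label{thm:main}
For every yes/no game $A$ with codeword set $\F$ and every $n\ge1$,
$$D(n\cdot A)=\Theta\left(D(A)+\frac{n\log|\F|}{\log(n+1)}\right),$$
where the implied constants are absolute.
\end{theorem}

The game may depend on $n$ in any way. The formula for Mastermind is the special case of guessing a color, and our proof gives a new derivation of it.

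When the terms of the sum differ, the counting bound can be applied to any subset of them. For games $A_1,\dots,A_n$ with codeword sets $\F_1,\dots,\F_n$, put
$$L=\max\left(\max_i D(A_i),\ \max_{\emptyset\ne I\subseteq[n]}\frac{\sum_{i\in I}\log|\F_i|}{\log(|I|+1)}\right).$$
Here a new obstruction appears, and we determine how large it can be.

\begin{theorem}\label{thm:mixed}
For any $n\ge4$ yes/no games,
$$L\le D(A_1+\dots+A_n)=\OO(L\log\log n).$$
For infinitely many $n$, there are yes/no games with $L\geq 1$ whose sum needs $\Omega(L\log\log n)$ queries.
\end{theorem}

The proofs use the yes/no assumption in one essential way: if Codebreaker predicts the answers, errors in the predictions can be kept from cancelling. A third answer is enough to destroy this.

\begin{proposition}\label{prop:three}
For every $n\geq 2$ there is a game $A$ with answers in $\{-1,0,1\}$ such that $D(A)\le n$ and $|\F|\le n^2$, but $D(n\cdot A)\ge\frac12n\log n$.
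\end{proposition}

Cancellation has far larger consequences in the graph version of coin-weighing (compare \cite{GK}). Here the codeword is a graph on $n$ vertices with non-negative edge weights, and a \emph{cut query} $S$ returns the weight of the edges leaving $S$. The whole graph can be learned with $\OO(n^2)$ queries. With randomness, $\tilde\OO(n)$ queries approximate every cut, and hence the maximum cut, to any fixed accuracy \cite{RSW,PRW}.

Plevrakis, Ragavan and Weinberg \cite{PRW} showed that a deterministic $c$-approximation of the maximum cut needs $\Omega(n)$ queries for $c>1/2$. For $1/2<c<1$, this left a gap between $n$ and $n^2$. Recent results on the global minimum cut might suggest that the truth is subquadratic: that problem has deterministic solutions of length $\tilde\OO(n^{3/2})$ \cite{KM,Lee} and certificates of near-linear size \cite{Lee}. We show that it is nearly quadratic.

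\begin{theorem}\label{thm:graph}
Consider deterministic strategies that make cut queries to a graph with weights in $\{0,1,\dots,n^5\}$.
\begin{enumerate}[(i)]
\item For fixed $\varepsilon>0$, finding a cut of at least $\frac12+\varepsilon$ times the maximum weight takes $\Omega_\varepsilon(n^2/\log^2n)$ queries.
\item For $\alpha\ge1$, estimating the weights of all cuts within a factor $\alpha$ takes $\Omega(n^2/(\alpha^2\log^2n))$ queries.
\end{enumerate}
\end{theorem}

Thus, while randomness can be removed from Mastermind at the price of a constant factor \cite{Ma}, removing it here costs a factor $n^{1-o(1)}$.

Section \ref{sec:games} recalls the language of query games and states two technical results, Theorems \ref{thm:trees} and \ref{thm:rigid}. In Section \ref{sec:app} we derive all the statements above from them. The technical results are proved in Sections \ref{sec:trees} and \ref{sec:rigid}, and Section \ref{sec:end} lists what remains open. All logarithms are to base $2$.

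\section{Query games}\label{sec:games}

We follow \cite{Ma}. A \emph{query game} $A=(Q,\F)$ consists of a set $Q$ of queries and a finite non-empty set $\F$ of functions $f:Q\to\mathbb Z$, called codewords. There is always a zero-query, on which all codewords vanish. Codemaker fixes $f\in\F$, and Codebreaker adaptively chooses queries $q$ and is told $f(q)$. The least number of queries that determines $f$ in the worst case is $D(A)$. We call $A$ a \emph{yes/no game} if all codewords take values in $\{0,1\}$.

In the sum $A_1+\dots+A_n$, a codeword is a tuple $(f_1,\dots,f_n)$, a query is a tuple $(q_1,\dots,q_n)$, and the answer is $\sum_if_i(q_i)$. We call the terms of the sum \emph{rows}. A row is left out of a query by giving it the zero-query.

A \emph{decision tree} for a yes/no game is a rooted binary tree. Each inner node is labelled by a query, and its two children correspond to the two answers. Every codeword leads to a leaf. If we omit the queries whose answers are already determined, an optimal solution of $A$ becomes a decision tree with depth $D(A)$ and $|\F|$ leaves.

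Our first technical result says that any $n$ decision trees can be evaluated together.

\begin{theorem}\label{thm:trees}
For $i=1,\dots,n$, let $A_i$ be a yes/no game with a decision tree of depth at most $D$ and with at most $2^{H_i}$ leaves. Put $H=\max(1,H_1,\dots,H_n)$. In the game $A_1+\dots+A_n$, Codebreaker can determine the leaf reached in every tree with
$$\OO\left(D+\frac{H_1+\dots+H_n}{\log(n+1)}+n^{17/20}H\right)$$
queries.
\end{theorem}

The second result will let Codemaker hide a cut from any small set of queries. Let $N=\binom n2$. For $x\in\{-1,1\}^n$, define $\chi_x\in\mathbb R^N$ by $\chi_x(uv)=-x_ux_v$. This vector is $1$ on the pairs that cross the cut given by $x$, and $-1$ on the others. Write $\dist_1$ for distance in the $\ell_1$ norm.

\begin{theorem}\label{thm:rigid}
Let $n\ge3$, and let $V\subseteq\mathbb R^N$ be a subspace of dimension at most $d$. For uniformly random $x$,
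$$\E\,\dist_1(\chi_x,V)\ge N-4\sqrt{dN}\log(2N).$$
\end{theorem}

\section{Applications}\label{sec:app}

We will twice use the standard fact that a non-negative integer random variable with mean at most $\mu>0$ has entropy at most
\begin{equation}\label{eq:ent}
\log(1+\mu)+\mu\log(1+1/\mu)\le\log\bigl(e(1+\mu)\bigr).
\end{equation}

\subsection{Copies of one game}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $|\F|\ge2$. If all rows but one are revealed, what remains is the game $A$, so $D(n\cdot A)\ge D(A)$. There are $|\F|^n$ codewords and at most $n+1$ answers to each query, which gives the other lower bound. For the upper bound, apply Theorem \ref{thm:trees} with $H_i=\log|\F|$, and note that $n^{17/20}=\OO(n/\log(n+1))$.
\end{proof}

\begin{example}
Let the codewords be the $k\geq 2$ colors, and let a query ask whether the codeword is a given color. Then $D(A)=k-1$, and $n\cdot A$ is black-peg Mastermind with blank guesses allowed. We recover the bound $\Theta(k+n\log k/\log n)$. Blank guesses can be simulated at an extra cost of $\OO(n/\log n)$ queries \cite[Section 3.3]{Ma}.
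\end{example}

\begin{example}
Suppose that each position has an arbitrary \emph{set} of correct colors. Codebreaker must find the smallest correct color in each position, or report that there is none. The obvious decision tree has depth $k$ and $k+1$ leaves. Hence $\OO(k+n\log(k+1)/\log(n+1))$ guesses suffice, and the same two lower bounds show that this is optimal. The codeword now holds $nk$ bits, and almost all of them are noise as far as the task is concerned.
\end{example}

\subsection{Sums of different games}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The lower bound $L$ follows as above, by revealing all rows outside a chosen set. For the upper bound, we may assume $L\ge1$. Order the rows so that $H_i=\log|\F_i|$ is non-increasing. Then $H_m\le L\log(m+1)/m$ for all $m$.

Solve the first two rows separately. Put $m_0=2$ and $m_{j+1}=\min(n,\lceil m_j^{1.1}\rceil)$. For each $j$, apply Theorem \ref{thm:trees} to the rows $m_j<i\le m_{j+1}$, padded with trivial games to $m_{j+1}$ rows. The first two terms of the bound are at most $L$. The third is $\OO(L)$, since $m_{j+1}^{17/20}=\OO(m_j^{0.935})$. There are $\OO(\log\log n)$ values of $j$, which proves the upper bound.

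We turn to the example. Let $J$ be large. Put $k_j=2^{2^j}$ for $J<j\le2J$, and $T=k_{2J}$. In the game $B_j$, a codeword is a string of $T/k_j$ symbols from $[k_j]$, and a query asks whether a given symbol has a given value. Take the sum of $k_j$ copies of $B_j$ for each $j$. It has $TJ$ symbols in all, and $\log\log n=\Theta(J)$.

First, $L=\OO(T)$. Clearly $D(B_j)\le T$. Let $I$ be a set of $m$ rows. The copies of $B_j$ together hold $T2^j$ bits, so the rows with $k_j\le m^2$ hold at most $4T\log m$ bits. Any other row holds $T\log k_j/k_j\le2T/m$ bits. Thus $\sum_{i\in I}\log|\F_i|\le4T\log m+2T$.

Now run a solution of length $T'$ on a uniformly random codeword, and put $\theta_j=4J/k_j\le1$. We add a helper, who acts before each query. Suppose that, given everything said so far, some symbol in a copy of $B_j$ takes some value with probability $p\in[\theta_j,1)$. Then the helper announces whether it does. This is repeated, in a fixed order, until no such pair is left.

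Such an announcement has conditional entropy at most $p\log(e/p)\le p\log(e/\theta_j)$. For a fixed symbol, the expected sum of these values $p$ equals the expected number of positive announcements about it, which is at most $1$. So the announcements about this symbol contribute at most $\log(e/\theta_j)\le\log k_j-\log J$ to the entropy of the transcript.

When a query is made, each row either has a known answer or answers $1$ with probability less than $\theta_j$. The unknown part of the total therefore has mean at most $\sum_jk_j\theta_j=4J^2$. The transcript determines the codeword, so the chain rule and \eqref{eq:ent} give
$$T'\log\bigl(e(1+4J^2)\bigr)\ge TJ\log J.$$
Hence $T'=\Omega(TJ)=\Omega(L\log\log n)$.
\end{proof}

\subsection{Games with three answers}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let the queries be $0,1,\dots,n$. Let the codewords be the functions $e_c-e_{c'}$ for $c,c'\in[n]$, where $e_c$ is the indicator function of the query $c$. Clearly $D(A)\le n$ and $|\F|\le n^2$.

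In $n\cdot A$, let Codemaker always answer $0$, which is consistent with the zero codeword. This fixes a sequence of $T$ queries, which we read as Mastermind guesses. As in the bound for static Mastermind in \cite{DDST}, a uniformly random $y\in[n]^n$ matches each guess in at most one position on average. By \eqref{eq:ent}, each number of matches has entropy at most $2$.

If $2T<n\log n$, there are therefore distinct $y,y'$ with the same number of matches in every guess. The codeword $(e_{y_i}-e_{y'_i})_{i\in[n]}$ is then non-zero and consistent with all answers.
\end{proof}

\subsection{Weighing graphs}

As in \cite{PRW}, Codemaker will answer according to the complete graph, and we use duality to find a very different graph with the same answers.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $M=\lfloor n^5/2\rfloor$, and let $w^0$ give weight $M$ to every pair. Run a strategy with $T\ge1$ queries on $w^0$. Form a $0/1$ matrix with $N$ columns and at most $R=T+2$ rows. Its rows are the indicator vectors of the queried cuts, the all-ones vector, and, in case (i), the indicator vector of the output cut. We may assume $2R\le N$.

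Let $K$ be the real span of the integer vectors in the kernel of this matrix whose entries lie in $[-N,N]$. On any $2R$ coordinates, there are $(N+1)^{2R}$ vectors with entries in $\{0,\dots,N\}$, and they have at most $(N^2+1)^R$ images. Two of them must collide, so $K$ contains a non-zero vector supported on these coordinates. As $K$ has a complement spanned by coordinate vectors, $V=K^\perp$ has dimension less than $2R$.

Put $\eta=4\sqrt{2R/N}\log(2N)$, and note that $\eta\ge1/n$. We may assume $\eta<1/2$, since otherwise both conclusions hold. We always have $\dist_1(\chi_x,V)\le N$. So, by Theorem \ref{thm:rigid} and Markov's inequality, at least half of all $x$ satisfy $\dist_1(\chi_x,V)\ge(1-2\eta)N$. The entries of $\chi_x$ are orthonormal as functions of $x$, so at least three quarters of all $x$ satisfy $|\sum_e\chi_x(e)|\le2\sqrt N$. Fix an $x$ with both properties, and let $X=\{v:x_v=1\}$.

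By duality, there is an $h\in K$ with $\|h\|_\infty\le1$ and $\langle h,\chi_x\rangle\ge(1-2\eta)N$. Express $(M-N^2)h$ in a basis of $K$ consisting of integer vectors with entries in $[-N,N]$, and round the coefficients to integers. This changes each entry by at most $N^2$. We obtain an integer vector $z\in K$ with
$$\|z\|_\infty\le M\qquad\text{and}\qquad\langle z,\chi_x\rangle\ge\bigl(1-2\eta-\OO(1/n)\bigr)MN.$$

The graphs $w^\pm=w^0\pm z$ have weights in $\{0,\dots,n^5\}$ and total weight $MN$. The strategy cannot distinguish them from $w^0$. Since $2\cut_w(X)=\sum_ew(e)+\langle w,\chi_x\rangle$, we have
\begin{align*}
\cut_{w^+}(X)&\ge(1-\OO(\eta))MN,\\
\cut_{w^0}(X)&=(\tfrac12+\OO(1/n))MN,\\
\cut_{w^-}(X)&=\OO(\eta)MN.
\end{align*}
In case (i), the output cut has the same weight in $w^+$ as in $w^0$, namely at most $(\frac12+\OO(1/n))MN$. This forces $\eta=\Omega(\varepsilon)$ for large $n$. In case (ii), the same estimate must serve for $\cut_{w^0}(X)$ and $\cut_{w^-}(X)$, which forces $\eta=\Omega(1/\alpha)$. Both claims follow from the definition of $\eta$.
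\end{proof}

\section{Proof of Theorem \ref{thm:trees}}\label{sec:trees}

If $n$ is bounded, the trees can be evaluated one at a time. So assume that $n$ is large, and put $b=\lceil n^{3/4}\rceil$.

The plan is to treat two kinds of nodes separately. At a node that splits its leaves reasonably evenly, we simply learn the answer, together with the answers in other rows. At any other node, we predict the more popular answer. A wrong prediction then gains $\Omega(\log n)$ bits, so we can afford a constant number of queries for each one.

The difficulty is to locate wrong predictions this cheaply, since binary search takes $\log n$ queries. As in \cite{MS,Ma}, we run many binary searches at once, at different stages. Unlike there, a row cannot continue while it is involved in a search. We must therefore also make sure that no row is kept waiting for long.

The basic operation is a \emph{check}. Take a set of rows, each with a query and a predicted answer. Its \emph{count} is the number of wrong predictions. The count can be found with two queries, one to the rows predicted to answer $0$ and one to the rows predicted to answer $1$.

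We begin with a form of the random weighing argument of Erd\H{o}s and R\'enyi \cite{ER}.

\begin{lemma}\label{lem:prior}
Fix one query for each row, and let $y\in\{0,1\}^n$ be the vector of answers. Given a probability distribution $P$ on $\{0,1\}^n$ with $P(y)>0$, Codebreaker can determine $y$ with
$$\OO\left(\frac{\log(1/P(y))}{\log n}+\sqrt n\log n\right)$$
queries.
\end{lemma}

\begin{proof}
For $\ell\ge\sqrt n\log^2n$, let $S_\ell$ be the set of vectors of probability at least $2^{-\ell}$. Then $|S_\ell|\le2^\ell$. Choose $m=\lceil12\ell/\log n\rceil$ independent uniformly random sets of rows.

A vector in $\{-1,0,1\}^n$ with $s\ge1$ non-zero entries sums to zero over a random set with probability at most $\binom s{\lfloor s/2\rfloor}2^{-s}\le\min(\frac12,s^{-1/2})$. At most $2^{2\ell}$ differences of members of $S_\ell$ have $s\ge\sqrt n$, and at most $(2n+1)^{\sqrt n}$ vectors have $s<\sqrt n$. Since
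$$2^{2\ell}n^{-m/4}+(2n+1)^{\sqrt n}2^{-m}<1,$$
there are $m$ sets whose sums distinguish all members of $S_\ell$.

Codebreaker queries such sets. If a member of $S_\ell$ fits the answers, one check tells whether it equals $y$. If $y$ has not been found, $\ell$ is doubled. Starting from $\ell=\sqrt n\log^2n$, the costs form a geometric series, and the process stops once $\ell\ge\log(1/P(y))$.
\end{proof}

The next lemma obtains one extra count for free. It is a variant of \cite[Lemma 4.1]{Ma}, which in turn builds on \cite{CM}. What matters here is that the extra count may be as large as the square of the number of checks, up to a constant.

\begin{lemma}\label{lem:extra}
Let $m\ge1$ and $q=2m+3$. Let $X_1,\dots,X_q,Y$ be disjoint sets of rows, with fixed queries and predictions, and suppose that $Y$ has count less than $m(m+1)$. Then $q$ checks, each on a union of some of these sets, determine all $q+1$ counts.
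\end{lemma}

\begin{proof}
Denote the counts by $x_1,\dots,x_q,y$. For each $i\le m+1$, check the union of $Y$ and all $X_j$ with $j\le m+1$ and $j\ne i$. The results add up to $m(x_1+\dots+x_{m+1})+(m+1)y$, which gives $y$ modulo $m$. Doing the same with the remaining $m+2$ sets gives $y$ modulo $m+1$. This determines $y$, then the sum of the $x_j$ in each of the two groups, and finally each $x_i$.
\end{proof}

We now come to the main step. Suppose a row is given a list of queries with predicted answers. The row is \emph{settled} once Codebreaker knows its first wrong prediction, or knows that there is none.

\begin{lemma}\label{lem:sweep}
Suppose each row has a list of at most $b$ queries with predictions, and a positive weight. Codebreaker can settle rows carrying at least $9/10$ of the total weight with $\OO(b+r)$ queries, where $r$ is the number of settled rows that have a wrong prediction.
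\end{lemma}

\begin{proof}
Let the weights be $w_i$, with sum $W$. Partition $[0,1)$ into one interval for each row, where row $i$ gets length $\frac12(w_i/W+1/n)$. Place each row at the midpoint of its interval.

A \emph{block of depth $d$} is a dyadic interval of length $2^{-d}$, together with some of the rows placed in it. If a block has at least two rows, their intervals have total length at most twice the distance between the outermost midpoints. Moreover, distinct midpoints are at least $1/(2n)$ apart. Hence
\begin{equation}\label{eq:block}
\text{a block with at least two rows has weight at most $4W2^{-d}$, and $d<\log n+1$.}
\end{equation}

\medskip\noindent\emph{Probes and splits.}
Each row has a pointer, initially at the start of its list. A check always uses the queries and predictions at the pointers. A row whose pointer has passed the end of its list is settled. Every unsettled row is either \emph{free} or \emph{held}, and initially all are free.

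A \emph{probe} is a check of all free rows. These rows then become held, and form a block of depth $0$ with known count. To \emph{split} a block, we find the count of its left half, and replace the block by its two halves. Two rules apply whenever a block is created.
\begin{itemize}
\item If its count is $0$, the block is dissolved. Its rows advance their pointers by one step and are no longer held.
\item If it has one row and count $1$, that row is settled and the block is removed.
\end{itemize}
Pointers of held rows do not move, and a pointer never passes a wrong prediction.

We will make $2b$ probes, and then split all remaining blocks until none is left. We shall arrange that
\begin{equation}\label{eq:held}
\text{just before each probe, the held rows have weight at most $W/20$.}
\end{equation}
This suffices for the claim about weights. A row that is unsettled at the end took part in fewer than $b$ probes, so it was held just before more than $b$ of them. By \eqref{eq:held}, such rows have weight at most $2b(W/20)/b=W/10$. Note also that every wrong prediction counted in a probe is eventually found. So the counts of the probes add up to $r$.

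\medskip\noindent\emph{Between two probes.}
Suppose a probe has count $h$. We first split, by one check each, all blocks with count above $\log n$ that arise from it. There are at most $h/\log n$ of these at each depth, so this costs $\OO(h)$ checks. The resulting blocks are put on a stack.

A block has \emph{class} $a\ge0$ if its count lies in $[2^a,2^{a+1})$. From here on, only classes with $2^a\le\log n$ occur. When a block of class $a$ is split, at most one half has class $a$. That half, if it is not removed, takes the place of its parent. Any half of lower class that is not removed is put on the stack.

For each class we keep a \emph{pipeline}, described below. As long as the stack is non-empty, we take a block from it, say of class $a$, and split it $a+10$ times by one check each. If a block of class $a$ survives, we feed it to pipeline $a$. When the stack is empty, we make the next probe. At that moment, all held rows are inside pipelines.

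\medskip\noindent\emph{The pipeline of class $a$.}
Put
$$m=\lceil2^{(a+1)/2}\rceil,\qquad q=2m+3,\qquad K=2\lceil\log q\rceil,\qquad J=\lfloor(\log n+1)/K\rfloor.$$
Take a complete $q$-ary tree with levels $0,\dots,J$, and call its nodes \emph{stations}. A station stores at most one block. At any time it \emph{requests} the count of one set, which consists of rows stored in its subtree.

A station works in cycles. At the start of a cycle, let $X_1,\dots,X_q$ be the current requests of its children, and let $Y$ be the left half of its own block. Missing sets are taken to be empty. These sets are disjoint, and $Y$ has count less than $2^{a+1}<m(m+1)$. The station now requests the $q$ checks of Lemma \ref{lem:extra}, one after the other. Once these are answered, it answers the requests of its children and splits its own block. This ends the cycle. Only the requests of the root are carried out as actual checks.

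By induction on $j$, a cycle at level $j$ lasts $q^{j+1}$ checks of the root. Each cycle of a station lies within a cycle of each of its descendants. A block is left unchanged during a cycle of its station, so every requested set stays held until the request is answered.

A \emph{tick} is $Kq$ checks of the root. Thus a station at level $j$ completes $K$ cycles in $q^j$ ticks. When a block is fed to the pipeline, it is stored at the root, and the pipeline runs for one tick. Otherwise the pipeline is paused.

Each level $j\geq 1$ also has a waiting room. Whenever the number of completed ticks is divisible by $q^j$, the stations at level $j$ move their blocks to the waiting room of level $j+1$. After all such moves, they load the blocks from their own waiting room. Between two loadings, at most $q\cdot q^{j-1}$ blocks enter the waiting room of level $j$. So these blocks always fit in the $q^j$ stations.

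It follows that level $j$, including its waiting room, contains at most $2q^j$ blocks. Each of them has depth at least $a+10+Kj$. By \eqref{eq:block}, no block survives level $J$. Since $2^K\ge q^2$ and $q\ge5$, the total weight in all pipelines is at most
$$\sum_{a\ge0}\sum_{j\ge0}2q^j\cdot4W2^{-a-10}q^{-2j}\le\sum_{a\ge0}10W2^{-a-10}<\frac W{20}.$$
This proves \eqref{eq:held}.

\medskip\noindent\emph{The cost.}
As a wrong prediction passes from a block to its halves, it is put on the stack at most once in each class. So at most $r/2^a$ blocks of class $a$ are ever put on the stack. Each of them costs at most $a+10+Kq=\OO((a+1)2^{a/2})$ checks. Summing over $a$ gives $\OO(r)$.

At the end, pipeline $a$ contains $\OO(q^J)=\OO(\sqrt n)$ blocks, since $q^J\le2^{KJ/2}\le\sqrt{2n}$. The counts of all remaining blocks therefore add up to $\OO(\sqrt n\log n)$. Splitting them completely, by one check at a time, takes $\OO(\sqrt n\log^2n)=\OO(b)$ checks. Adding the $2b$ probes and the initial splits, the total is $\OO(b+r)$.
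\end{proof}

It remains to apply these lemmas to the trees. To keep any row from falling behind, we use multiplicative weights \cite{LW}.

\begin{proof}[Proof of Theorem \ref{thm:trees}]
For a node $v$, let $|v|$ be the number of leaves below it, where a leaf has $|v|=1$. At each inner node, call a child with the most leaves \emph{heavy} and the other child \emph{light}. The node $v$ is \emph{balanced} if its light child has at least $n^{-1/10}|v|$ leaves, and \emph{skewed} otherwise.

A step from a balanced node multiplies $|v|$ by at most $1-n^{-1/10}$. A step from a skewed node to its light child multiplies it by less than $n^{-1/10}$. So any path from the root of tree $i$ has
\begin{itemize}
\item at most $H_in^{1/10}$ balanced nodes, and
\item at most $10H_i/\log n$ steps from a skewed node to its light child.
\end{itemize}

Codebreaker keeps a current node in each tree, which always lies on the path of the hidden codeword. Initially it is the root, and every row has weight $1$. The strategy proceeds in rounds, each with two steps.
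\begin{enumerate}
\item Every row at a balanced node moves to the correct child. To do so, apply Lemma \ref{lem:prior} to the product distribution in which a row at $v$ moves to the child $v'$ with probability $|v'|/|v|$. All other rows get the zero-query.
\item For each row, follow heavy children from the current node until $b$ steps have been taken, or the node reached is balanced or a leaf. List the queries at the skewed nodes passed, and predict the answers that lead to the heavy children. Apply Lemma \ref{lem:sweep}. A settled row moves to the light child at its first wrong prediction, or to the end of this path if there is none. An unsettled row stays where it is, and its weight is doubled.
\end{enumerate}

Consider a round in which a row is settled. Then the row takes a light step from a skewed node, or descends $b$ levels, or ends at a leaf, or ends at a balanced node that it leaves in the next round. Hence every row is at a leaf once it has been settled in
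$$E_0=\OO(D/b+Hn^{1/10})$$
rounds.

The total weight grows by a factor of at most $1.1$ per round. So during the first $E$ rounds, a given row is unsettled at most $\log(n\cdot1.1^E)\le\log n+E/7$ times. Thus all rows reach their leaves within $E=\OO(E_0+\log n)$ rounds.

We finally add up the costs. Along the path of row $i$, the terms $\log(|v|/|v'|)$ sum to at most $H_i$. So the terms $\log(1/P(y))$ from step 1 sum to at most $\sum_iH_i$. The numbers $r$ from step 2 sum to at most $10\sum_iH_i/\log n$. All other costs are $\OO(b)$ per round. The total is
$$\OO\left(bE+\frac{\sum_iH_i}{\log n}\right)=\OO\left(D+n^{17/20}H+\frac{\sum_iH_i}{\log n}\right).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We turn a good approximation of the vectors $\chi_x$ into a matrix with small rank, large trace and small Frobenius norm. The argument is close to the $L_p$-rigidity of lacunary systems studied by Malykhin \cite{Mal}, with $p$ near $1$.

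We need Bonami's inequality \cite[Theorem 9.21]{OD}: if $g$ is a polynomial of degree at most $2$ on $\{-1,1\}^n$ and $p\ge2$, then $\|g\|_{L_p}\le(p-1)\|g\|_{L_2}$. Here the norms are taken with respect to the uniform distribution.

For each $x$, choose a point $f_x\in V$ nearest to $\chi_x$ in the $\ell_1$ norm. As $0\in V$, we have $\|f_x\|_1\le2N$. For a pair $e$, regard $f^e(x)=f_x(e)$ and $\chi^e(x)=\chi_x(e)$ as functions of $x$. The functions $\chi^e$ are orthonormal and have degree $2$. Put
$$\delta_e=\E|\chi^e-f^e|,\qquad I=\{e:\delta_e<1\},$$
and define an $I\times I$ matrix by $B_{e,e'}=\E[f^e\chi^{e'}]$.

Column $e'$ of $B$ is the restriction to $I$ of the vector $\E[\chi^{e'}(x)f_x]\in V$. Hence $B$ has rank at most $d$. Its diagonal entries satisfy
$$B_{e,e}=1-\E[(\chi^e-f^e)\chi^e]\ge1-\delta_e.$$

To bound the rows of $B$, let $p=\log(2N)$ and $1/p+1/p'=1$. For $e\in I$ we have $\E|f^e|\le2$ and $|f^e|\le2N$. Therefore
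$$\|f^e\|_{L_{p'}}\le2^{1/p'}(2N)^{1/p}\le4.$$
Let $g=\sum_{e'\in I}B_{e,e'}\chi^{e'}$. By the inequalities of H\"older and Bonami,
$$\|g\|_{L_2}^2=\E[f^eg]\le4\|g\|_{L_p}\le4p\|g\|_{L_2}.$$
So each row of $B$ has Euclidean norm at most $4p$, and the Frobenius norm of $B$ is at most $4p\sqrt N$.

The trace of a matrix is at most the sum of its singular values. By Cauchy--Schwarz, this sum is at most the Frobenius norm times the square root of the rank. We conclude that
$$N-\E\,\dist_1(\chi_x,V)=\sum_e(1-\delta_e)\le\sum_{e\in I}(1-\delta_e)\le\operatorname{tr}B\le4p\sqrt{dN}.$$
\hfill$\square$

\section{Conclusion}\label{sec:end}

Up to an absolute constant, the complexity of the $n$-fold sum of a yes/no game depends on only two features of the game: its own complexity and its number of codewords. The proof constructs the solution directly from an optimal decision tree, so no reductions specific to the game are needed.

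We have not tried to optimize constants. In particular, our results do not determine the leading constant for Mastermind with $k=n$, which is asked about in \cite{Ma}. Nor have we addressed running time. Given the trees and their leaf counts, the only step that uses exhaustive search is Lemma \ref{lem:prior}.

For sums of different games, Theorem \ref{thm:mixed} shows that the natural formula is not always sharp. It would be interesting to know whether helpers like the one in its proof always give the right lower bound. For games with more than two answers, Proposition \ref{prop:three} shows that some further parameter, measuring cancellation, has to enter.

Finally, Theorem \ref{thm:graph} leaves a gap of a factor $\log^2n$, and its proof uses edge weights. We do not know whether the same bound holds for simple graphs.

\end{document}
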